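\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,times}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\allowdisplaybreaks

\begin{document}

\title[A nowhere dense Lagrange-like spectrum of positive measure]
{Perfect additive complements and a nowhere dense Lagrange-like spectrum of positive measure}
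\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{additive complements, Lagrange spectrum, Lebesgue measure, oriented percolation}
\subjclass[2020]{Primary 11B34, Secondary 11J06, 28A80, 60K35}

\begin{abstract}
The Lagrange-like spectrum $\LL$ is the set of values of $\limsup A(x)B(x)/x$ over all perfect additive complements $A,B$. B\'ar\'any, Fang and S\'andor showed that $\LL$ contains $[\frac74,2]$ and is a null set below $\frac{17}{10}$, and they asked whether its last interval begins exactly at $\frac74$. We prove that $\LL$ has positive Lebesgue measure below $\frac74$ and has density one at $\frac74$. More precisely, the part of $\LL$ that comes from the radices $2,3,4$ is nowhere dense, yet its complement in $[\frac74-\delta,\frac74]$ has measure of exact order $\delta^2$. We also show that the last interval of $\LL$ begins beyond $1.7491$, and that it begins at $\frac74$ if and only if $\LL$ contains no interval at all below $\frac74$.
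\end{abstract}

\maketitle

\section{\bf Introduction}

Let $A$ and $B$ be infinite sets of non-negative integers, with counting functions $A(x)=|A\cap[0,x]|$ and $B(x)=|B\cap[0,x]|$. They are \emph{perfect additive complements} if each non-negative integer equals $a+b$ for exactly one pair $(a,b)\in A\times B$. Given integers $m_1,m_2,\ldots\ge2$, which we call \emph{radices}, write every non-negative integer as $\sum_{k\ge0}e_km_1\cdots m_k$ with $0\le e_k<m_{k+1}$. The integers with $e_k=0$ for all odd $k$ and those with $e_k=0$ for all even $k$ then form such a pair. The first assertion below is due to Fang and S\'andor, and is closely related to de Bruijn's description of number systems \cite{deBruijn}. The second is due to Ma \cite{Ma}.

\begin{theoremA}[{see \cite[Theorems A and B]{BFS}}]
Every pair of perfect additive complements arises in this way from a sequence of radices. If $D_0=0$ and $D_k=(1-D_{k-1})/m_k$, then
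\[
\limsup_{x\to\infty}\frac{A(x)B(x)}{x}=\limsup_{k\to\infty}\frac{2}{1+D_k}.
\]
\end{theoremA}

The set $\LL\subseteq[\frac32,2]$ of all these upper limits was introduced by B\'ar\'any, Fang and S\'andor \cite{BFS}. They determined its initial discrete part and proved the following. We write $\lambda$ for the Lebesgue measure.

\begin{theoremB}[{\cite[Theorem 1.1]{BFS}}]
The set $\LL$ is closed and $\lambda(\LL\cap[\frac32,\frac{17}{10}])=0$. The Freiman-like constant $c_0=\inf\{c:[c,2]\subseteq\LL\}$ satisfies $\frac{12}{7}\le c_0\le\frac74$.
\end{theoremB}

They asked whether $c_0=\frac74$. Theorem B leaves open even whether $\LL$ has positive measure outside $[\frac74,2]$. Recently van Doorn, Liu and Tang \cite{DLT} split $\LL$ into the sets $\LL_G$ that come from the sequences with $\limsup m_k=G$. They showed that $\LL_G\subseteq[2-\frac2{G+2},2-\frac1G]$ and asked about the structure of these sets. By Theorem B, $\LL_3$ is a null set. For $G\ge5$, the construction used in \cite{BFS} to fill $[\frac74,2]$ produces an interval in $\LL_G$. The remaining set $\LL_4\subseteq[\frac53,\frac74]$ turns out to be of neither kind.

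Our results are collected in the following theorem, where $\overline{\dim}_B$ is the upper box dimension.

\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}
\item\label{it:fat} The set $\LL_4$ is nowhere dense and has positive Lebesgue measure. There are constants $0<c<C$ such that, for all small $\delta>0$,
\[
c\,\delta^2\le\lambda\left(\left[\tfrac74-\delta,\tfrac74\right]\setminus\LL_4\right)\le C\delta^2 .
\]
\item\label{it:density} The set $\LL$ has Lebesgue density one at $\frac74$, and $\lambda(\LL\cap[\frac32,\alpha])>0$ for some $\alpha<\frac74$.
\item\label{it:small} We have $\overline{\dim}_B(\LL\cap[\frac32,\beta])<1$ for some $\beta>\frac{12}{7}$, and $\LL\cap[\frac32,\frac{92}{53}]$ is nowhere dense.
\item\label{it:freiman} We have $c_0>\frac{3584}{2049}=1.7491\ldots$. Moreover, $c_0=\frac74$ if and only if $\LL\cap[\frac32,\frac74]$ is nowhere dense.
\end{enumerate}
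\end{theorem}

We do not decide whether $c_0=\frac74$. The theorem shows that $\frac74$ is not the threshold for positive measure or for full dimension, and it leaves exactly two possibilities. Either $c_0<\frac74$, or the whole of $\LL\cap[\frac32,\frac74]$ is a compact nowhere dense set of positive measure.

Part \eqref{it:fat} contrasts with what is known about other Lagrange spectra. The classical spectrum reaches dimension one well before Hall's ray, by Moreira \cite{Moreira}, and Yamada \cite{Yamada} has recently found intervals in it below Hall's ray. For generic dynamical spectra of horseshoes, Lima and Moreira \cite{LM} showed that there is a single transition point, with dimension less than one before it and intervals immediately after it. We know of no earlier arithmetically defined Lagrange-type spectrum that has positive measure and empty interior.

Let us describe the proof of part \eqref{it:fat}. Running the recursion for $D_k$ backwards gives a multivalued expanding map of an interval. Membership in the spectrum amounts, roughly, to having an orbit that never enters a small hole. All branches act by multiplication modulo $1$, so they commute modulo $1$. Hence a point has only polynomially many descendants in $n$ steps, and survival cannot be proved by a branching argument. An orbit is instead a directed path in the lattice of exponents of $2$ and $3$, and the question is one of oriented percolation with strong dependence.

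The closest earlier work is that of Jiang and Xi \cite{JX}, who used this lattice to construct a self-similar subset of $\RR$ of positive measure and empty interior. Our Lemmas~\ref{lem:decouple}--\ref{lem:curve} are versions of their Lemmas 2.1--2.3; a related multiscale construction appears in \cite{BT}. They also use dyadic rationals to rule out intervals, as we do. Their system is designed, with bases such as $4^{65}$ and $3^{65}$, so that both lattice steps are allowed at every site outside the hole, and any lattice path can be followed. In the present system the step is forced on eleven twelfths of the interval. The main new point is that the remaining twelfth suffices to steer. The two extreme ways of using it give paths of different asymptotic slopes, and by switching between them we can follow a Lipschitz curve at a bounded distance. Running the two paths against each other then gives the exact order $\delta^2$.

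Two questions about the range between parts \eqref{it:density} and \eqref{it:small} seem natural.

\begin{problem}
Does $\LL\cap[\frac32,\frac{92}{53}]$ have positive measure?
\end{problem}

\begin{problem}
Is the least $\alpha$ for which $\LL\cap[\frac32,\alpha]$ has dimension one also the threshold for positive measure?
\end{problem}

\section{\bf Preliminaries}\label{sec:prelim}

We work with the variable $7D_k-1$. The recursion of Theorem A is then given by the maps
\[
S_m(y)=\frac{6-m-y}{m},\qquad\text{with inverses}\qquad E_m(y)=6-m-my .
\]
Let $\YY$ be the set of all numbers $\liminf_{k\to\infty}S_{m_k}\circ\cdots\circ S_{m_1}(-1)$, and let $\YY_4$ be the subset that comes from the sequences with $\limsup m_k=4$. The maps $S_m$ contract by a factor of at least $2$, so the initial value $-1$ may be replaced by any other. Both sets are Borel images of Borel sets, and hence are measurable. By Theorem A,
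\begin{equation}\label{eq:g}
\LL=g(\YY),\qquad \LL_4=g(\YY_4),\qquad\text{where } g(y)=\frac{14}{8+y}.
\end{equation}

Put $J=[0,2]$. Since $S_m(J)\subseteq J$ for $m=2,3,4$, we have $\YY_4\subseteq J$. A \emph{path} is a finite or infinite sequence $y_0,y_1,\ldots$ in $J$, together with \emph{digits} $i_1,i_2,\ldots\in\{2,3,4,5\}$, such that $y_n=E_{i_n}(y_{n-1})$. The possible steps are therefore
\begin{equation}\label{eq:steps}
\begin{aligned}
E_2(y)&=4-2y &&\text{on } [1,2], &\qquad E_3(y)&=3-3y &&\text{on } [\tfrac13,1],\\
E_4(y)&=2-4y &&\text{on } [0,\tfrac12], & E_5(y)&=1-5y &&\text{on } [0,\tfrac15].
\end{aligned}
\end{equation}
Note that the digits $4,2$ take $y$ to $8y$, and the digits $5,3$ take $y$ to $15y$. For a word $u=i_1\cdots i_n$, let $S_u=S_{i_1}\circ\cdots\circ S_{i_n}$, and let $q(u)$ be the product of its digits. Powers in a word denote repetition.

For $\eps>0$, let $K(\eps)$ be the set of starting points of infinite paths contained in $[\eps,2]$. Let $K_4(\eps)$ be the corresponding set for paths without the digit $5$. By K\"onig's lemma, it is equivalent to ask for arbitrarily long finite paths. In particular, both sets are compact. They are related to the spectrum as follows.

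\begin{lemma}\label{lem:link} Let $t>0$.
\begin{enumerate}
\item\label{it:nec} If $t\in\YY$ then $t\in K(t)$. If $t\in\YY_4$ then $t\in K_4(t)$.
\item\label{it:suf} Suppose that an infinite path satisfies $y_0=t$, $y_n\ge t$ for all $n$, and $y_n\ge4t$ for all $n\ge n_0$. Then $t\in\YY$. If the largest digit of the path is $4$, then $t\in\YY_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_k=S_{m_k}(z_{k-1})$ and $\liminf z_k=t$. For large $k$ both $z_{k-1}$ and $z_k$ are positive, so $z_{k-1}+m_kz_k=6-m_k$ gives $m_k\le5$ and $z_k\le2$. By a diagonal argument there are $k_j\to\infty$ such that $z_{k_j}\to t$ and, for each $n\ge1$, the radix $m_{k_j-n+1}$ is eventually constant in $j$. The limits $y_n=\lim_j z_{k_j-n}$ form a path in $[t,2]$ whose digits are these constants. This proves \eqref{it:nec}.

For \eqref{it:suf}, note that $t\le\frac12$. We take as radices the concatenation of the strings
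\[
(2,2,3,i_n,i_{n-1},\ldots,i_1),\qquad n=n_0+1,n_0+2,\ldots,
\]
and start at a point of $J$. Consider the string with index $n$, and suppose that it is entered at a point of $J$. Its first three radices map $J$ successively onto $[1,2]$, $[1,\frac32]$ and $[\frac12,\frac23]$. Let $z\in[\frac12,\frac23]$ be the point reached. The further values in this string are $f_k(z)$ for $n>k\ge0$, where $f_k=S_{i_{k+1}}\circ\cdots\circ S_{i_n}$. We have $f_k(y_n)=y_k$.

Let $J'=[0,1]$ if $i_n=5$, and $J'=J$ otherwise, so that $y_n\in J'$. In our path a digit $5$ is never followed by a digit $2$, because $E_5(y)<1$ for $y>0$. Moreover, $S_2(J)\subseteq J$, and the sets $S_3(J)$, $S_4(J)$, $S_5([0,1])$ lie in $[0,1]$. It follows that $f_k(J')\subseteq J$ for all $k$. In particular, the next string is also entered at a point of $J$.

The function $f_k$ is affine and non-negative on $J'$, and $z$ is at distance at least $|J'|/4$ from both endpoints of $J'$. Hence $f_k(z)\ge\frac14f_k(y_n)\ge t$ for $k\ge n_0$. For $k\le n_0$ we have $|f_k(z)-y_k|\le2^{1+n_0-n}$. So all values in the string are at least $t-o(1)$, and the last one is $t+o(1)$, as $n\to\infty$. Thus the lower limit is $t$.
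\end{proof}

Theorem~\ref{thm:main} will be deduced from the following five statements. Most of the work goes into the first.

\begin{theorem}\label{thm:survive}
There is a constant $C$ such that $\lambda(J\setminus K_4(\eps))\le C\eps$ for every $\eps>0$.
\end{theorem}

\begin{theorem}\label{thm:order}
There are constants $0<c<C$ such that $c\,\delta^2\le\lambda([0,\delta]\setminus\YY_4)\le C\delta^2$ for $0<\delta\le\frac18$.
\end{theorem}

\begin{theorem}\label{thm:nowhere}
The set $K_4(\eps)$ is nowhere dense for every $\eps>0$. The set $K(\eps)$ is nowhere dense for every $\eps>\frac3{46}$.
\end{theorem}

\begin{theorem}\label{thm:ray}
We have $\frac1{256}\notin\YY$. If $\YY\cap(0,\infty)$ contains an interval, then $(0,\delta)\subseteq\YY$ for some $\delta>0$.
\end{theorem}

\begin{theorem}\label{thm:dim}
There is an $\eps\in(0,\frac16)$ such that $\overline{\dim}_BK(\eps)<1$.
\end{theorem}

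\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $g$ in \eqref{eq:g} is decreasing and bi-Lipschitz on $[-1,2]$, and
\[
g(0)=\tfrac74,\qquad g(\tfrac1{256})=\tfrac{3584}{2049},\qquad g(\tfrac3{46})=\tfrac{92}{53},\qquad g(\tfrac16)=\tfrac{12}7 .
\]
Lemma~\ref{lem:link}\eqref{it:nec} gives $\YY\cap[\eps,\infty)\subseteq K(\eps)$ and $\YY_4\cap[\eps,\infty)\subseteq K_4(\eps)$. So part \eqref{it:fat} follows from Theorems~\ref{thm:order} and~\ref{thm:nowhere}, and it implies part \eqref{it:density}. Part \eqref{it:small} follows from Theorems~\ref{thm:dim} and~\ref{thm:nowhere}. Part \eqref{it:freiman} follows from Theorem~\ref{thm:ray}, since $\LL$ is closed and contains $[\frac74,2]$.
\end{proof}

\section{\bf Two expansions with different slopes}\label{sec:slopes}

In Sections~\ref{sec:slopes}--\ref{sec:measure} only the digits $2,3,4$ are used. We write $\PP$ for the normalized Lebesgue measure on the irrational points of $J$. Intervals and arcs that describe events have rational endpoints, and we disregard the rational points in them. The distance from $x$ to $\ZZ$ is denoted by $\|x\|$. All implied constants are absolute.

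A \emph{site} is a point $v=(a,b)\in\ZZ_{\ge0}^2$. We use the maximum norm $|\cdot|$ on $\ZZ^2$ and put
\[
q_v=2^a3^b,\qquad a(v)=a,\qquad b(v)=b,\qquad h(v)=3b-a .
\]
The site of a word $u$ is the $v$ with $q_v=q(u)$, and we write $a(u),b(u),h(u)$ accordingly. A path \emph{visits} the sites of the initial segments of its digit sequence. Since $E_m(y)\equiv-my\pmod 1$, a path that starts at $y$ and is at the point $z$ when it visits $v$ satisfies
\begin{equation}\label{eq:mod}
z\equiv\pm q_vy\pmod 1 .
\end{equation}

By \eqref{eq:steps}, an irrational point has a choice of digit only if it lies in $(\frac13,\frac12)$. The \emph{$+$path} of $y$ always takes the digit $3$ there, and the \emph{$-$path} always takes the digit $4$. Define two sets of words, which we call \emph{blocks}:
\begin{align*}
W_+&=\{2\}\cup\{(43)^k3:k\ge0\}\cup\{(43)^k42:k\ge0\},\\
W_-&=\{2\}\cup\{3^k4:k\ge0\}\cup\{3^k22:k\ge1\}.
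\end{align*}

\begin{lemma}\label{lem:blocks}
Fix a sign. For irrational $y\in J$, the digit sequence of the $\pm$path of $y$ is a concatenation $w_1w_2\cdots$ of blocks from $W_\pm$. Under $\PP$ these blocks are independent, and each equals $w$ with probability $1/q(w)$. The point $z_\pm(n)$ reached after $n$ blocks is uniformly distributed on $J$ and is independent of $w_1,\ldots,w_n$. Finally, $\EE h(w_1)=\rho_\pm\EE a(w_1)$, where
\[
\rho_+=\tfrac5{22},\qquad\rho_-=-\tfrac14 .
\]
\end{lemma}

\begin{proof}
We have $S_2(J)=[1,2]$, $S_3(J)=[\frac13,1]$, $S_4(J)=[0,\frac12]$ and $S_{22}(J)=[1,\frac32]$. Furthermore,
\[
S_3([0,1])=[\tfrac23,1],\qquad S_4([\tfrac23,2])=[0,\tfrac13],\qquad S_3([0,\tfrac32])=[\tfrac12,1].
\]
These formulas show that, for $w\in W_\pm$, the $\pm$path of every irrational point of $S_w(J)$ begins with $w$. No block of $W_\pm$ is a prefix of another, so these intervals do not overlap. Their relative lengths $1/q(w)$ add up to
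\[
\tfrac12+\tfrac{12}{11}\left(\tfrac13+\tfrac18\right)=1\quad\text{for }W_+,\qquad
\tfrac12+\tfrac32\cdot\tfrac14+\tfrac12\cdot\tfrac14=1\quad\text{for }W_- .
\]
They accumulate only at the fixed point of $S_{43}$ or of $S_3$, respectively, which is rational. So they cover the irrational points of $J$. Following $w$ maps $S_w(J)$ affinely onto $J$, and the assertions about distributions follow by induction.

Using $\sum k12^{-k}=\frac{12}{121}$ and $\sum k3^{-k}=\frac34$, we find
\begin{align*}
\EE a(w_1)&=\tfrac12+\tfrac2{22}+\tfrac9{22}=1, & \EE b(w_1)&=\tfrac1{22}+\tfrac8{22}=\tfrac9{22} &&\text{for }W_+,\\
\EE a(w_1)&=\tfrac12+2\cdot\tfrac12=\tfrac32, & \EE b(w_1)&=\tfrac12\cdot\tfrac34=\tfrac38 &&\text{for }W_- .
\end{align*}
Hence $\EE h(w_1)$ equals $\frac5{22}$ and $-\frac38$, respectively.
\end{proof}

Let $v_\pm(n)$ be the site of $w_1\cdots w_n$. We call the $\pm$path \emph{$n$-typical} if $\frac n2\le a(v_\pm(n))\le2n$ and every site $v$ visited during the first $n$ blocks satisfies
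\begin{equation}\label{eq:typical}
|h(v)-\rho_\pm a(v)|\le\frac n{1000}.
\end{equation}
This property depends only on $w_1,\ldots,w_n$. It implies that, for all such $v$,
\begin{equation}\label{eq:conseq}
|v|\le2n,\qquad \pm h(v)\ge-\frac n{1000},\qquad\text{and}\qquad \pm h(v_\pm(n))\ge\frac n{10}.
\end{equation}

\begin{lemma}\label{lem:LD}
There is a $\kappa>0$ such that the $\pm$path fails to be $n$-typical with probability $O(e^{-\kappa n})$.
\end{lemma}

\begin{proof}
The length of a block has an exponential tail. Hence so do $a(w_i)$, whose mean is $1$ or $\frac32$, and $\xi_i=h(w_i)-\rho_\pm a(w_i)$, whose mean is $0$. By Chernoff's inequality and a union bound, the following hold outside an event of exponentially small probability:
\[
\frac n2\le\sum_{i\le n}a(w_i)\le2n,\qquad \max_{j\le n}\Big|\sum_{i\le j}\xi_i\Big|\le\frac n{2000},
\]
and each of $w_1,\ldots,w_n$ has at most $n/6000$ digits. One digit changes $h-\rho_\pm a$ by at most $3$, so \eqref{eq:typical} follows.
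\end{proof}

\section{\bf Steering around the hole}\label{sec:steering}

In this section $\eps$ is small. Put $L=\lceil C_1\log(1/\eps)\rceil$, where the constant $C_1$ is so large that $e^{-\kappa L}\le\eps^2$ and $2^{-L}\le\eps^2$. Define
\[
r_0=30L,\qquad r_{k+1}=10^4\,2^kr_k,\qquad N=r_1+8L .
\]
Thus $N=O(\log(1/\eps))$. We shall show that a point is very unlikely to lie outside $K_4(\eps)$ unless it meets an obstacle near the origin of the lattice.

\begin{proposition}\label{prop:early}
Let $X$ be the set of irrational $y\in J\setminus K_4(\eps)$ such that $\|q_vy\|\ge\eps$ for all sites with $|v|\le N$. Then $\PP(X)=O(\eps^{7/4})$.
\end{proposition}

We first define the obstacles. Let $\Omega'$ be the set of $x\in\RR/\ZZ$ such that $\|q_vx\|<\eps$ for some site with $|v|\le8L$. Let $\Omega''$ consist of the classes of $z$ and $-z$, where $z$ runs over the points of $J$ for which at least one of the two paths is not $4L$-typical. The set $\Omega=\Omega'\cup\Omega''$ is symmetric, and by Lemma~\ref{lem:LD}
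\begin{equation}\label{eq:Omega}
\lambda(\Omega')=O(L^2\eps),\qquad\lambda(\Omega'')=O(\eps^2).
\end{equation}
By \eqref{eq:conseq}, the first $4L$ blocks of a $4L$-typical path have at most $16L$ digits. So, for each sign, the points with a $4L$-typical path form a union of $O(3^{16L})$ intervals. Consequently $\Omega$ is a union of arcs with $O(3^{16L}+6^{8L})$ endpoints, and this number is at most $2^{r_0}$.

For irrational $y$, define sets of sites $\BB_0\supseteq\BB_1\supseteq\cdots$ by
\begin{align*}
\BB_0&=\{v:q_vy\in\Omega\},\\
\BB_{k+1}&=\{v\in\BB_k:\ 20r_k<|v-w|\le r_{k+1}/2\text{ for some }w\in\BB_k\}.
\end{align*}
By induction, whether $v\in\BB_k$ is determined by the part of $\BB_0$ within distance $r_k$ of $v$. The next three lemmas follow the scheme of \cite[Section 2]{JX}.

\begin{lemma}\label{lem:decouple}
Let $U,U'\subseteq\RR/\ZZ$ be unions of at most $V$ arcs each, and let both have measure at most $p$. Then, for all sites $v$ and $w$,
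\[
\PP(q_vy\in U,\ q_wy\in U')\le p^2+pV2^{-|v-w|}.
\]
\end{lemma}

\begin{proof}
Write $q_v/q_w=P/Q$ in lowest terms. By symmetry we may assume that $P\ge Q$, and then $P\ge2^{|v-w|}$. The point $x=\gcd(q_v,q_w)y$ is uniform modulo $1$. So $x\equiv(j+s)/P$, where $j$ and $s$ are independent and uniform on $\{0,\ldots,P-1\}$ and $[0,1)$. Now $q_vy\equiv s$. Given $s$, the point $q_wy\equiv Qx$ is uniform on a set of $P$ equally spaced points of the circle. It therefore lies in $U'$ with conditional probability at most $p+V/P$.
\end{proof}

\begin{lemma}\label{lem:sparse}
With probability $1-O(\eps^{7/4})$, there is no $k\ge1$ for which $\BB_k$ contains a site with $|v|\le r_{k+1}$.
\end{lemma}

\begin{proof}
Let $p_k=\sup_v\PP(v\in\BB_k)$, and write $r=r_k$. For $v=(a,b)$ let $v'=(\max(a-r,0),\max(b-r,0))$. The event $v\in\BB_k$ has the form $q_{v'}y\in U$, where $U$ is a Boolean combination of the sets $\{x:2^i3^jx\in\Omega\}$ with $0\le i,j\le2r$. Thus $U$ consists of at most $3\cdot36^r2^{r}$ arcs. If $|v-w|>20r$, then $|v'-w'|\ge19r$, and Lemma~\ref{lem:decouple} gives $\PP(v,w\in\BB_k)\le p_k^2+2^{-r}$. Summing over $w$, we get
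\[
p_{k+1}\le2r_{k+1}^2\left(p_k^2+2^{-r_k}\right).
\]
Put $u_k=r_{k+1}^2p_k$. Since $r_k\ge2^kr_0$ and $L$ is large, we have $r_{k+1}\le r_k^2$ and $r_k/2\ge L+3k$. Therefore
\[
u_{k+1}\le10^94^ku_k^2+2r_k^{12}2^{-r_k}\le10^94^ku_k^2+2^{-r_k/2}\le10^94^ku_k^2+8^{-k}\eps^2 .
\]
By \eqref{eq:Omega}, $u_0=O(L^4\eps)$. For small $\eps$, it follows by induction that $u_k\le8^{-k}\eps^{7/4}$ for all $k\ge1$. The exceptional event has probability at most $2\sum_{k\ge1}u_k$.
\end{proof}

Call an irrational $y\in J$ \emph{good} if, for every $k\ge0$, the set $\BB_k$ contains no site with $|v|\le r_{k+1}$. For a function $\varphi\colon\RR\to\RR$ and a site $v$, put
\[
d_\varphi(v)=h(v)-\varphi(a(v)).
\]

\begin{lemma}\label{lem:curve}
Let $y$ be good and let $T>0$. There is a $\frac15$-Lipschitz function $\varphi$ with $\varphi(0)=0$ such that $|d_\varphi(v)|>r_0$ for all $v\in\BB_0$ with $a(v)\le T$.
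\end{lemma}

\begin{proof}
Say that $\varphi$ \emph{clears level $k$} if $\varphi(0)=0$, $\varphi$ is $\frac152^{-k}$-Lipschitz, and $|d_\varphi(v)|>r_k$ for all $v\in\BB_k$ with $a(v)\le T$. If $r_n\ge T$, then the zero function clears level $n$. Indeed, a site with $a(v)\le T$ and $|h(v)|\le r_n$ has $|v|\le r_n$, and so is not in $\BB_n$. It therefore suffices to pass from a function $\varphi$ that clears level $k+1$ to a function $\psi$ that clears level $k$.

Write $r=r_k$ and $R=r_{k+1}$, and let
\[
Z=\{v\in\BB_k:\ a(v)\le T,\ |d_\varphi(v)|\le R/4\}.
\]
No site of $Z$ belongs to $\BB_{k+1}$. If $v,w\in Z$ and $|a(v)-a(w)|\le R/2$, then
\[
3|b(v)-b(w)|\le|h(v)-h(w)|+\tfrac R2\le\tfrac R2+\tfrac R{10}+\tfrac R2,
\]
so $|v-w|\le R/2$. By the definition of $\BB_{k+1}$, we conclude that
\begin{equation}\label{eq:cluster}
v,w\in Z,\quad |a(v)-a(w)|\le R/2\quad\Longrightarrow\quad|v-w|\le20r .
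\end{equation}

Among the sites of $Z$ with $|d_\varphi|\le r$, choose a maximal set $Z'$ whose $a$-coordinates differ pairwise by more than $R/2$. Let $\tau$ be the continuous function that equals $103r$ on $[-20r,20r]$, vanishes outside $[-R/4,R/4]$, and is affine on the two remaining intervals. Put
\[
\psi(s)=\varphi(s)+\sum_{v\in Z'}\tau(s-a(v)).
\]
The terms of the sum have disjoint supports and slopes at most $515r/R\le\frac1{10}2^{-k}$ in absolute value. So $\psi$ is $\frac152^{-k}$-Lipschitz. A site $v\in Z'$ with $a(v)\le R/4$ would have $|v|\le R$, which is impossible because $y$ is good. Hence $\psi(0)=0$.

Now let $w\in\BB_k$ and $a(w)\le T$. If $w\notin Z$, then $|d_\psi(w)|>R/4-103r>r$. Suppose that $w\in Z$ and $|a(w)-a(v)|\le R/2$ for some $v\in Z'$. By \eqref{eq:cluster}, $d_\varphi(w)\le r+5|v-w|\le101r$, and so $d_\psi(w)=d_\varphi(w)-103r\le-2r$. In the remaining case $d_\psi(w)=d_\varphi(w)$, and $|d_\varphi(w)|>r$ by the maximality of $Z'$.
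\end{proof}

A path cannot be made to follow the curve $h=\varphi(a)$ step by step. However, $\rho_-<-\frac15$ and $\rho_+>\frac15$, so it can be kept close to the curve.

\begin{lemma}\label{lem:steer}
Every good point $y$ belongs to $K_4(\eps)$.
\end{lemma}

\begin{proof}
Fix a large $T$ and take $\varphi$ from Lemma~\ref{lem:curve}. We construct a path from $y$ in $[\eps,2]$ in stages. After $j$ stages it will be at a site $v$ with
\begin{equation}\label{eq:track}
a(v)\in\{jL,jL+1\},\qquad |e_j|\le\tfrac23L,\quad\text{where } e_j=h(v)-\varphi(jL).
\end{equation}
This holds for $j=0$. Suppose that it holds for some $j$ with $jL+1\le T$, and let $z$ be the current point. Then $|d_\varphi(v)|\le L$, so $v\notin\BB_0$. By \eqref{eq:mod}, $z\notin\Omega$. Thus both paths of $z$ are $4L$-typical. By \eqref{eq:conseq}, \eqref{eq:mod} and the definition of $\Omega'$, both stay in $[\eps,2]$ during their first $4L$ blocks.

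Continue along the $+$path of $z$ if $e_j\le0$, and along the $-$path if $e_j>0$. Stop as soon as the total $a$-coordinate is at least $(j+1)L$. This happens within $4L$ blocks, and the $a$-coordinate is then $(j+1)L$ or $(j+1)L+1$. The word $u$ that has been appended satisfies $|a(u)-L|\le1$. So \eqref{eq:typical} gives $|h(u)-\rho_\pm L|\le\frac L{250}+1$, and hence
\[
\tfrac15L\le\pm h(u)\le\tfrac13L .
\]
Since $|\varphi((j+1)L)-\varphi(jL)|\le\frac15L$, we obtain $0\le\pm(e_{j+1}-e_j)\le\frac23L$. By the choice of the sign, \eqref{eq:track} holds for $j+1$.

As $T$ is arbitrary, $y$ has arbitrarily long paths in $[\eps,2]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:early}]
By Lemma~\ref{lem:steer}, no point $y\in X$ is good. Outside the exceptional event of Lemma~\ref{lem:sparse}, this means that $q_vy\in\Omega$ for some site with $|v|\le r_1$. The definitions of $X$ and $N$ exclude $q_vy\in\Omega'$. By \eqref{eq:Omega}, the probability that $q_vy\in\Omega''$ for some such $v$ is $O(L^2\eps^2)$.
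\end{proof}

\section{\bf The measure of the spectrum near $7/4$}\label{sec:measure}

Proposition~\ref{prop:early} already gives $\lambda(J\setminus K_4(\eps))=O(\eps\log^2(1/\eps))$. To remove the logarithms, we use the fact that the two paths of a point move apart, so that one obstacle is unlikely to stop both.

\begin{proof}[Proof of Theorem~\ref{thm:survive}]
We may assume that $\eps$ is small. Keep the notation of Section~\ref{sec:steering} and put $M=200N$. Call a site $v$ \emph{marked} if $\|q_vy\|<8\eps$. By Lemma~\ref{lem:decouple},
\begin{equation}\label{eq:two}
\PP(v\text{ and }w\text{ are marked})=O\left(\eps^2+\eps2^{-|v-w|}\right).
\end{equation}
By Lemma~\ref{lem:LD}, Lemma~\ref{lem:blocks}, Proposition~\ref{prop:early} and \eqref{eq:two}, the following hold with probability $1-O(\eps^{7/4})$:
\begin{enumerate}
\item[(a)] both paths of $y$ are $M$-typical;
\item[(b)] neither $z_+(M)$ nor $z_-(M)$ lies in $X$;
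\item[(c)] any two marked sites in $[0,3M]^2$ are at distance less than $L$.
\end{enumerate}

Suppose that $y\notin K_4(\eps)$ satisfies (a)--(c). We claim that both paths of $y$ enter $[0,\eps)$ during their first $M$ blocks. A path that does so visits a marked site. If the $\pm$path does not, then $z_\pm(M)\notin K_4(\eps)$, and by (b) and \eqref{eq:mod} there is a marked site within distance $N$ of $v_\pm(M)$. All these marked sites lie in $[0,3M]^2$. So if the claim fails for the $\pm$path, then by (c) the site $v_\pm(M)$ is within distance $3N$ of a site $v$ visited by the other path during its first $M$ blocks. But then \eqref{eq:conseq} gives
\[
\frac M{10}-\frac M{1000}\le|h(v_\pm(M))-h(v)|\le12N,
\]
which is false. This proves the claim.

A point of $[0,\eps)$ is followed by the digits $4,2$, which multiply it by $8$. For both signs, this digit $2$ is the last digit of a block. Hence $y$ belongs to one of the events
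\[
H_{m,n}=\{z_+(m)<8\eps,\ z_-(n)<8\eps\},\qquad1\le m,n\le M+2 .
\]
We estimate $\PP(H_{m,n})$ for $m\le n$; the other case is symmetric. Consider the conditions
\[
|v_+(m)|\le2n,\quad h(v_+(m))\ge-\frac n{1000}\qquad\text{and}\qquad |v_-(n)|\le2n,\quad h(v_-(n))\le-\frac n{10}.
\]
By \eqref{eq:conseq} and Lemma~\ref{lem:LD}, each pair of conditions fails with probability $O(e^{-\kappa n})$. By Lemma~\ref{lem:blocks}, the first pair is independent of $z_+(m)$, and the second pair is independent of $z_-(n)$. So the part of $H_{m,n}$ on which some condition fails has probability $O(\eps e^{-\kappa n})$. On the rest of $H_{m,n}$, the sites $v_+(m)$ and $v_-(n)$ are marked, lie in $[0,2n]^2$, and are at distance at least $n/50$. Summing \eqref{eq:two} over all such pairs of sites, we get
\[
\PP(H_{m,n})=O\left(\eps e^{-\kappa n}+\eps n^42^{-n/50}+\eps^2n^4\right).
\]
The sum over $m,n\le M+2$ is $O(\eps+\eps^2M^6)=O(\eps)$.
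\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $n\ge1$ and $t\in(8^{-n-1},8^{-n}]$. The word $(42)^n$ gives a path from $t$ to $8^nt$. Its points are $8^it$ for $i\le n$ and $2-4\cdot8^it$ for $i<n$, and they all lie in $[t,2]$. If $8^nt\in K_4(4\cdot8^{-n})$, then $t\in\YY_4$ by Lemma~\ref{lem:link}\eqref{it:suf}. So Theorem~\ref{thm:survive} gives
\[
\lambda\left((8^{-n-1},8^{-n}]\setminus\YY_4\right)=O(8^{-2n}),
\]
and summation over $n$ proves the upper bound.

Now let $t=8^{-n}(1+s)$, where $n\ge1$ and $0<s<\frac148^{-n}$. For $i<n$ we have $8^it<\frac14$. By \eqref{eq:steps}, every infinite path from $t$ without the digit $5$ therefore begins with $(42)^n$. It reaches $1+s$, then $2-2s$, and then $4s<t$. Hence $t\notin\YY_4$ by Lemma~\ref{lem:link}\eqref{it:nec}. These $t$ fill an interval of length $\frac148^{-2n}$. Taking the least $n$ with $2\cdot8^{-n}\le\delta$ proves the lower bound.
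\end{proof}

\section{\bf Gaps and the Freiman-like constant}

\begin{proof}[Proof of Theorem~\ref{thm:nowhere}]
Let $\Gamma$ be the set of $y\in\ZZ[\frac12]$ such that $y+1\notin7\ZZ[\frac12]$. It is dense in $\RR$. Since $E_m(y)+1=7-m(y+1)$, it is mapped into itself by $E_2,\ldots,E_5$. The sets in the theorem are compact, so it suffices to show that they do not meet $\Gamma$.

Suppose that an infinite path in $[\eps,2]$ starts in $\Gamma$. No digit increases the denominator, and an even digit decreases it unless it is already $1$. If there were infinitely many even digits, the path would reach an integer, and then it would reach $0$ by \eqref{eq:steps}. So from some point on all digits are $3$ or $5$.

If the digits are eventually equal to some $m$, then the path is eventually at the fixed point of $E_m$, because it is bounded and $E_m$ expands. The fixed points of $E_3$ and $E_5$ are $\frac34$ and $\frac16$, and neither lies in $\Gamma$. This contradiction settles the case of $K_4(\eps)$.

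It remains to consider $\eps>\frac3{46}$ and a path whose final part has only odd digits and contains the word $53$. This word takes a point $z\ge\eps$ to $15z>\frac15$. The next digit must then be $3$, and it leads to $3-45z<\frac3{46}$, a contradiction.
\end{proof}

The second assertion cannot be extended to all $\eps>0$ by this argument. The digits $5,3,3,5$ give the cycle $\frac1{16}\to\frac{11}{16}\to\frac{15}{16}\to\frac3{16}\to\frac1{16}$ inside $\Gamma$. Individual points closer to $0$ can still be excluded.

\begin{proof}[Proof of Theorem~\ref{thm:ray}]
In the variable $p=256y$, the steps \eqref{eq:steps} send an integer $p\in[0,512]$ to $1024-2p$ if $p\ge256$, to $768-3p$ if $86\le p\le256$, to $512-4p$ if $p\le128$, and to $256-5p$ if $p\le51$. The following table lists every non-zero value that can be reached from $p=1$, with all of its successors.
\[
\small
\begin{array}{lllll}
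1\to508,251 & 251\to15 & 15\to452,181 & 181\to225 & 225\to93\\
93\to489,140 & 489\to46 & 140\to348 & 348\to328 & 46\to328,26\\
328\to368 & 26\to408,126 & 126\to390,8 & 390\to244 & 244\to36\\
36\to368,76 & 76\to208 & 368\to288 & 288\to448 & 448\to128\\
508\to8 & 8\to480,216 & 216\to120 & 452\to120 & 120\to408,32\\
408\to208 & 208\to144 & 144\to336 & 336\to352 & 352\to320\\
320\to384 & 32\to384,96 & 96\to480,128 & 480\to64 & 64\to256\\
128\to384,0 & 384\to256 & 256\to512,0 & 512\to0 &
\end{array}
\]
When the table is read row by row, each non-zero successor has its own entry later on. So every infinite path from $\frac1{256}$ reaches $0$, and $\frac1{256}\notin\YY$ by Lemma~\ref{lem:link}\eqref{it:nec}.

Now suppose that $[s,s']\subseteq\YY$ with $0<s<s'$. Then $[s,s']\subseteq K(s)$, and $s'\le\frac3{46}$ by Lemma~\ref{lem:link}\eqref{it:nec} and Theorem~\ref{thm:nowhere}. Since $\log15/\log8$ is irrational, the ratio of consecutive elements of $\{8^i15^j:i,j\ge0\}$ tends to $1$. Hence, for every small enough $t\in(0,s/4)$, there are $i,j\ge0$ with $8^i15^jt\in[s,s']$. The word $(42)^i(53)^j$ gives a path in $[t,2]$ from $t$ to this point, and the path can be continued forever in $[s,2]$. By Lemma~\ref{lem:link}\eqref{it:suf}, $t\in\YY$.
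\end{proof}

\section{\bf Proof of Theorem \ref{thm:dim}}

\begin{proof}
Call a word \emph{$\eps$-admissible} if it is the digit sequence of a finite path in $[\eps,2]$, and call $1/q(u)$ the \emph{weight} of $u$. Let $\Psi_n$ be the set of distinct maps $S_u$, where $u$ is $\frac16$-admissible of length $n$. Let $\sigma_n$ be the sum of their contraction ratios. We show that $\sum_n\sigma_n<\infty$.

In a path in $[\frac16,2]$, the digit $5$ can be used only at its fixed point $\frac16$. The only other step from there is the digit $4$. It leads to the fixed point $\frac43$ of $E_2$, where the digit $2$ is forced. So a $\frac16$-admissible word consists of a $\frac16$-admissible word without the digit $5$, possibly followed by a suffix $5^j$ or $5^j42^i$. These suffixes have finite total weight. It is therefore enough to treat words without the digit $5$.

Call a word over $\{2,3,4\}$ \emph{even} if it has no factor $42^j3$ or $42^j4$ with $j$ odd. Every $\frac16$-admissible word over $\{2,3,4\}$ is even. Indeed, after a digit $4$ the point is at most $\frac43$, each digit $2$ multiplies $y-\frac43$ by $-2$, and the digits $3$ and $4$ require $y<\frac43$.

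The words $324$ and $432$ both take $y$ to $10-24y$, so $S_{324}=S_{432}$. Replacing a factor $324$ by $432$ keeps a word even and moves a digit $4$ to the left. Hence every even word defines the same map as some even word of the same length without the factor $324$. It remains to see that the latter words have finite total weight.

Such a word consists of a run of $2$'s, then $k\ge0$ pieces of the form $32^j$ or $42^{2j}$, and possibly a last piece of the form $32^j$ or $42^j$. The pieces $32^j$ have total weight $\frac23$, and the pieces $42^{2j}$ have total weight $\frac13$. The piece $32$ has weight $\frac16$ and cannot be followed by a piece that starts with $4$. So the allowed pairs of consecutive pieces have total weight $1-\frac16\cdot\frac13=\frac{17}{18}$, and the allowed sequences of $k$ pieces have total weight at most $(\frac{17}{18})^{\lfloor k/2\rfloor}$. This is summable in $k$. The initial run and the last piece contribute a bounded factor, and so $\sum_n\sigma_n<\infty$.

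Choose $n\ge1$ with $\sigma_n<1$. By compactness, a word that is $\eps$-admissible for every $\eps<\frac16$ is $\frac16$-admissible. There are finitely many words of length $n$, so for some $\eps\in(0,\frac16)$ all $\eps$-admissible words of length $n$ are $\frac16$-admissible. For this $\eps$,
\[
K(\eps)\subseteq\bigcup_{f\in\Psi_n}f(K(\eps)),
\]
and hence $K(\eps)$ lies in the attractor of the iterated function system $\Psi_n$. The upper box dimension of a self-similar set is at most its similarity dimension (see \cite[Chapter 9]{Falconer}). The latter is less than $1$ because $\sigma_n<1$.
\end{proof}

\end{document}
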